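\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Alg}{\mathcal A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\DD}{\mathsf D}
\newcommand{\ba}{\mathbf a}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Op}{Op}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Analyticity of the ground state in non-relativistic QED:
A proof without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasler and Herbst proved, by operator theoretic renormalization, that the
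ground state of a rotation invariant atom in non-relativistic QED and its
energy are analytic in the coupling constant, uniformly in the infrared cutoff
and including the case of no cutoff. We give a short, self-contained proof of
their theorem in full. We apply annihilation operators to the
Rayleigh--Schr\"odinger series and divide the resulting generating function by
its vacuum component. The norm of the quotient obeys one quadratic inequality,
which takes the place of the renormalization analysis.
\end{abstract}

\section{Introduction}

In non-relativistic quantum electrodynamics an atom is coupled to a field of
massless photons. Its ground state energy is therefore not an isolated point
of the spectrum. Individual terms of the Rayleigh--Schr\"odinger series diverge
when the infrared cutoff is removed, and the usual lower bound on the radius of
convergence tends to zero.

Hasler and Herbst \cite{HH} showed that the series converges all the same. For
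spinless electrons in a rotation invariant potential with a non-degenerate
atomic ground state, the ground state and its energy are analytic in the
coupling constant $g$, on a disc which depends neither on the infrared cutoff
$\sigma\ge0$ nor on a scale parameter $\beta$. This gives convergent expansions
in the fine structure constant, where previously asymptotic ones were known
\cite{BFP06,BFP09}. The purpose of this paper is to prove their result,
Theorem~\ref{thm:main} below, by elementary means.

The proof in \cite{HH} iterates the smooth Feshbach map on a Banach space of
Wick ordered operators \cite{BFS98,BCFS03}. It relies on \cite{HHsb} for the
contraction property of this iteration and for the analyticity and continuity
of its limit. Renormalization also underlies the earlier result \cite{GH09} for
infrared regular couplings and the sequel \cite{HHsm}, and we know of no proof
of Theorem~\ref{thm:main} which avoids it. Other methods have been used for
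models with linear coupling. Cluster expansions give analyticity of the ground
state energy in the spin-boson and Nelson models \cite{A,AH}. Multiscale
analysis of the spin-boson model gives a ground state in the infrared critical
case \cite{BBKM} and analyticity in the regular case \cite{BDH}. The starting
point closest to ours is that of \cite{BHL}, where cancellations between graphs
are used to show that the Rayleigh--Schr\"odinger coefficients of generalized
spin-boson models are finite and form an asymptotic expansion.

We now turn to the method. We bound the perturbation series directly, with no
effective Hamiltonians and no graphs. The whole convergence proof is contained
in Sections \ref{sec:sym}--\ref{sec:remove}. Several of its ingredients are
borrowed. Writing a ground state as an exponential and estimating the resulting
nonlinear equation in a normed algebra is the method of Kirkwood and Thomas for
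gapped spin systems \cite{KT,DK}, and is related to the coupled cluster ansatz.
The product of kernels and the derivation $\partial$ are those of Ruelle's
algebraic treatment of correlation functions \cite[Section~4.4]{R}. Controlling
the distance to the vacuum by the photon number, and the photon number by the
pull-through formula, is standard in existence proofs for ground states
\cite{F73,BFS99}. That rotation invariance eliminates the one-photon terms is
the central observation of \cite{HH}. Finally, to identify our eigenvalue with
the bottom of the spectrum for real $g$, we use a gap estimate of the kind
found in \cite{P03,BFP06}. What we believe to be new is the way these
ingredients give a closed estimate in the absence of a gap
(Lemmas~\ref{lem:alg}(c) and~\ref{lem:key}), and the argument of
Section~\ref{sec:remove}. No result of the papers just cited is assumed.

\section{Model and Statement of Results}

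Let $X=\R^3\times\Z_2$, with points $K=(k,\lambda)$, and put $\omega(K)=|k|$.
Let $\FF$ be the bosonic Fock space over $\hh=L^2(X)$, with vacuum $\Omega$ and
creation and annihilation operators $a^*(K)$, $a(K)$. Thus
\[
(a(K)\eta)_n(K_1,\dots,K_n)=\sqrt{n+1}\,\eta_{n+1}(K,K_1,\dots,K_n).
\]
The field energy is $H_f=\int\omega(K)a^*(K)a(K)\,dK$. Scalar products are
linear in the second argument. Choose measurable polarization vectors
$\varepsilon(K)\in\R^3$ such that $\varepsilon(k,1)$, $\varepsilon(k,2)$,
$k/|k|$ are orthonormal. Fix $\Lambda>0$, let $\kappa_\sigma$ be the
characteristic function of $\{\sigma\le|k|\le\Lambda\}$ for $\sigma\ge0$, and
set
\[
A_\sigma(x)=\int\frac{\kappa_\sigma(K)\,\varepsilon(K)}{\sqrt{2|k|}}
\left(e^{-ik\cdot x}a^*(K)+e^{ik\cdot x}a(K)\right)dK .
\]
The $N$ electrons are described by the antisymmetric subspace $\HH_{\rm at}$ of
$L^2(\R^{3N})$ and by $H_{\rm at}=-\Delta+V$. With $p_j=-i\nabla_{x_j}$,
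$g\in\C$ and $\beta\in\R$, the Hamiltonian on $\HH=\HH_{\rm at}\otimes\FF$ is
\[
H_{g,\beta,\sigma}=\sum_{j=1}^N :\!(p_j+gA_\sigma(\beta x_j))^2\!:+\,V+H_f ,
\]
where the colons denote Wick ordering. Its domain is that of
$H_0=H_{\rm at}+H_f$. For small real $g$ it is self-adjoint, by
Lemma~\ref{lem:rel} and the Kato--Rellich theorem. Our assumptions are those
of \cite{HH}.

\medskip\noindent{\bf Hypothesis (H)}
\begin{itemize}
\item[(i)] $V(x_1,\dots,x_N)$ does not change when the $x_j$ are permuted, or
when one rotation $R\in SO(3)$ is applied to all of them.
\item[(ii)] $V$ is $\Delta$-bounded with relative bound zero.
\item[(iii)] The bottom $E_{\rm at}$ of the spectrum of $H_{\rm at}$ is a
simple isolated eigenvalue.
\end{itemize}

We write $D_r=\{z\in\C:|z|<r\}$. The following is Theorem 1 of \cite{HH}.

\begin{theorem}\label{thm:main}
Under Hypothesis (H) there is a $g_0>0$ with the following property. For every
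$(g,\beta,\sigma)\in D_{g_0}\times\R\times[0,\infty)$ one can choose an
eigenvalue $E_{\beta,\sigma}(g)$ of $H_{g,\beta,\sigma}$, a corresponding
eigenvector $\psi_{\beta,\sigma}(g)$, and an eigenprojection
$P_{\beta,\sigma}(g)$, in such a way that
\begin{itemize}
\item[(i)] $E_{\beta,\sigma}(g)=\inf\spec H_{g,\beta,\sigma}$ whenever $g$ is
real;
\item[(ii)] $E_{\beta,\sigma}$ and $\psi_{\beta,\sigma}$ are analytic on
$D_{g_0}$;
\item[(iii)] $P_{\beta,\sigma}$ is analytic on $D_{g_0}$, with
$P_{\beta,\sigma}(g)^*=P_{\beta,\sigma}(\overline g)$;
\item[(iv)] all three are bounded uniformly in $(g,\beta,\sigma)$ and are norm
continuous in $\sigma\in[0,\infty)$.
\end{itemize}
\end{theorem}

As in \cite{HH}, the eigenprojection is the rank one projection
\eqref{eq:P} onto $\psi_{\beta,\sigma}(g)$, which commutes with the
Hamiltonian. We also show that for real $g$ the eigenvalue is simple, so that
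$P_{\beta,\sigma}(g)$ is then the spectral projection; see \cite{HHu} for
uniqueness within the renormalization approach. The continuity in (iv) is in
fact H\"older continuity of order $1/4$, uniformly in $g$ and $\beta$. Like the
original proof, ours makes no use of gauge invariance and remains valid if the
terms quadratic in $A_\sigma$ are omitted. The expansions of \cite{HH} follow.

\begin{corollary}\label{cor:main}
The $m$-th Taylor coefficients of $E_{\beta,\sigma}$, $\psi_{\beta,\sigma}$ and
$P_{\beta,\sigma}$ at $g=0$ are continuous in $\sigma\ge0$ and bounded by
$Cg_0^{-m}$, with $C$ independent of $m,\beta,\sigma$. The function
$E_{\beta,\sigma}$ is even. In particular, for small $\alpha\ge0$ the ground
state of $H_{\alpha^{3/2},\alpha,0}$ and its energy are given by convergent
series in $\alpha^{3/2}$ and $\alpha^3$, respectively, whose $\alpha$-dependent
coefficients are bounded uniformly in $\alpha$.
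\end{corollary}

\section{Formal Perturbation Theory}\label{sec:formal}

Adding a constant to $V$, we assume $E_{\rm at}=0$, so that $H_0\ge0$. Let
$\varphi_{\rm at}$ be a normalized ground state of $H_{\rm at}$, let
$P_{\rm at}$ be the projection onto it, and put
$\Phi=\varphi_{\rm at}\otimes\Omega$. Choose $\delta\in(0,1]$ with
$H_{\rm at}\ge\delta(1-P_{\rm at})$. We equip $\dom H_0$ with the norm
$\|\eta\|_+=\|\eta\|+\|H_0\eta\|$. Constants denoted by $C$ depend only on $N$,
$V$ and $\Lambda$.

It is convenient to allow different, complex form factors for emission and
absorption. For $\nu=(j,l)\in\{1,\dots,N\}\times\{1,2,3\}$ put
$p_\nu=(p_j)_l$ and
$G_\nu(K)=(2|k|)^{-1/2}\varepsilon_l(K)e^{-i\beta k\cdot x_j}$. For bounded
functions $u,v$ supported in $\{|k|\le\Lambda\}$ let
\[
A^+_\nu=A_\nu^+(u)=\int u\,G_\nu\,a^*(K)\,dK,\qquad
A^-_\nu=A_\nu^-(v)=\int v\,\overline{G_\nu}\,a(K)\,dK .
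\]
These operators are complex linear in $u$ and $v$. Define
$W(u,v)=gW_1+g^2W_2$ by
\begin{equation}\label{eq:W}
W_1=2\sum_\nu(A_\nu^++A_\nu^-)p_\nu,\qquad
W_2=\sum_\nu\left(A_\nu^+A_\nu^++2A_\nu^+A_\nu^-+A_\nu^-A_\nu^-\right).
\end{equation}
The summands act in $L^2(\R^{3N})\otimes\FF$, and the sums preserve
antisymmetry. Since $k\cdot\varepsilon(K)=0$, we have
$\sum_\nu[p_\nu,A_\nu^\pm]=0$, and hence
$H_{g,\beta,\sigma}=H_0+W(\kappa_\sigma,\kappa_\sigma)$.

Let $\KK$ be the space of bounded measurable functions $\kappa:X\to\C$ which
depend only on $|k|$ and are supported in $\{\sigma\le|k|\le\Lambda\}$ for some
$\sigma>0$. For $\kappa\in\KK$ we seek formal power series
$e=\sum_{m\ge1}g^me^{(m)}$ and $\psi=\sum_{m\ge0}g^m\psi^{(m)}$ with
\begin{equation}\label{eq:RS}
(H_0+W(\kappa,\kappa)-e)\psi=0,\qquad\langle\Phi,\psi\rangle=1 .
\end{equation}
This is equivalent to $\psi^{(0)}=\Phi$ together with the
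Rayleigh--Schr\"odinger recursion
\begin{equation}\label{eq:rec}
e^{(m)}=\langle\Phi,\xi^{(m)}\rangle,\qquad
\psi^{(m)}=H_0^{-1}\Big(\sum_{i=1}^me^{(i)}\psi^{(m-i)}-\xi^{(m)}\Big),
\qquad m\ge1,
\end{equation}
where $\xi^{(m)}=W_1\psi^{(m-1)}+W_2\psi^{(m-2)}$, $\psi^{(-1)}=0$, and the
inverse is taken in $\Phi^\perp$. By induction, the vector in parentheses is
orthogonal to $\Phi$ and contains at most $m$ photons, all with
$\sigma\le|k|\le\Lambda$. On such vectors $H_0\ge\min(\delta,\sigma)$. So
$\psi^{(m)}\in\dom H_0$ is well defined and has the same properties. Note that
$e^{(m)}$ and $\psi^{(m)}$ depend polynomially on $\kappa$.

For $r\in2^\Z$ let $X_r=\{K:r\le|k|<2r\}$. We measure form factors in the norm
\[
[\kappa]=\sum_{r\in2^\Z}r^{-1}\|\omega^{-1/4}\kappa\|_{L^2(X_r)} .
\]
For all $s,\sigma\ge0$,
\begin{equation}\label{eq:holder}
[\kappa_s-\kappa_\sigma]\le C\sum_{r\in2^\Z}r^{-1/4}\min(r,|s-\sigma|)^{1/2}
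\le C|s-\sigma|^{1/4}.
\end{equation}
In particular $[\kappa_\sigma]\le[\kappa_0]<\infty$. The following bound is the
heart of the matter.

\begin{theorem}\label{thm:bound}
There is a $g_0\in(0,1]$ such that for all $\beta\in\R$ and all $\kappa\in\KK$
with $[\kappa]\le2[\kappa_0]$,
\[
\sum_{m\ge1}g_0^m\left(|e^{(m)}|+\|\psi^{(m)}\|_+\right)\le\frac12 .
\]
\end{theorem}

\section{Outline of the Proof}\label{sec:outline}

Since $H_0$ has no gap, $\|H_0\eta\|$ does not control the distance from $\eta$
to $\C\Phi$. We supplement it by the photon number. Let
$\ba\eta\in\hh\otimes\HH$ be the function $K\mapsto a(K)\eta$, so that
$\|\ba\eta\|^2$ is the expectation of the number operator. Splitting $\eta$
with $P_{\rm at}$ gives
\begin{equation}\label{eq:poincare}
\|\eta-\langle\Phi,\eta\rangle\Phi\|\le\delta^{-1}\|H_0\eta\|+\|\ba\eta\| .
\end{equation}
To estimate $\ba\psi$ one then needs $\ba\ba\psi$, and so on. We therefore
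treat all vectors $a(K_1)\cdots a(K_n)\psi$ at once, as a sequence of kernels
(Section~\ref{sec:alg}). After this sequence is divided by its component along
$\Phi$, the estimate \eqref{eq:poincare} closes (Section~\ref{sec:key}). This
step needs slightly more infrared regularity than the model has, so we first
give each photon the weight $|k|^{1/4}$. In Section~\ref{sec:remove} we remove
the weight and obtain Theorem~\ref{thm:bound}. That is the only place where the
rotation invariance of Section~\ref{sec:sym} is used. Section~\ref{sec:gap}
serves to locate the eigenvalue for real $g$, and Section~\ref{sec:main}
completes the proof of Theorem~\ref{thm:main}.

In Sections \ref{sec:key} and \ref{sec:remove} we use the following convention.
Fix $M\in\N$ and let $t\in[0,1]$. For a formal series $Y=\sum g^mY^{(m)}$ with
coefficients in any normed space, including $\C$, we write
\begin{equation}\label{eq:major}
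\|Y\|=\sum_{m=0}^Mt^m\|Y^{(m)}\| .
\end{equation}
This is a polynomial in $t$, and $\|gY\|\le t\|Y\|$. Linear and bilinear norm
inequalities for the coefficients carry over to \eqref{eq:major} with the same
constants. No constant will depend on $M$, so no convergence has to be assumed
in advance.

\section{Symmetries}\label{sec:sym}

The next lemma is the form in which we use the symmetry argument of \cite{HH}.

\begin{lemma}\label{lem:sym}
For $\kappa\in\KK$ and all $m$ we have
$\langle\Phi,a(K)\psi^{(m)}\rangle=0$ for almost every $K$.
\end{lemma}

\begin{proof}
The map $f\mapsto\sum_\lambda f(k,\lambda)\varepsilon(k,\lambda)$ identifies
$\hh$ with the space of square integrable vector fields $h$ with
$k\cdot h(k)=0$. A rotation acts on this space by $h_R(k)=Rh(R^{-1}k)$.
Together with the rotation of the electron coordinates this defines a unitary
representation $\UU$ of $SO(3)$ on $\HH$. For $y\in\R^3$, the function
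$\kappa\sum_ly_lG_{(j,l)}$ corresponds to the field
\[
\kappa(k)(2|k|)^{-1/2}e^{-i\beta k\cdot x_j}
\left(y-|k|^{-2}(k\cdot y)k\right),
\]
and rotating this field amounts to replacing $(y,x_j)$ by $(Ry,Rx_j)$. Hence
$(A^\pm_{(j,l)})_{l=1,2,3}$ transforms under $\UU$ as a vector, just as $p_j$
does. It follows that $\UU(R)$ commutes with $W_1$ and $W_2$. By (H)(i) it
commutes with $H_0$.

By (H)(iii), rotation by $R$ multiplies $\varphi_{\rm at}$ by a phase $c(R)$.
The recursion \eqref{eq:rec} gives $\UU(R)\psi^{(m)}=c(R)\psi^{(m)}$. So the
component $\varphi_{\rm at}\otimes h$ of $\psi^{(m)}$ in
$\varphi_{\rm at}\otimes\hh$ satisfies $h_R=h$ for all $R$. It remains to see
that the Haar average $\Pi f=\int f_R\,dR$ is zero for every $f\in\hh$. If $f$
is a continuous transversal field with compact support in $\R^3\setminus\{0\}$,
then $(\Pi f)(k)$ is orthogonal to $k$ and is fixed by all rotations about $k$.
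It therefore vanishes. Such fields are dense, so $\Pi=0$ and $h=\Pi h=0$.
\end{proof}

\section{An Algebra of Kernels}\label{sec:alg}

For a Hilbert space $\YY$ let $\Alg(\YY)$ be the space of sequences
$U=(U_n)_{n\ge0}$ with finitely many nonzero terms, where $U_0\in\YY$ and
$U_n\in L^2(X^n;\YY)$ is symmetric and supported where all
$\omega_i=\omega(K_i)$ lie in a compact subset of $(0,\infty)$. Put
\[
\|U_n\|_*=\sum_{r_1,\dots,r_n\in2^\Z}
\frac{\|U_n\|_{L^2(X_{r_1}\times\dots\times X_{r_n})}}{r_1\cdots r_n},
\qquad
\tn U=\sum_{n\ge0}\frac{\|U_n\|_*}{n!},
\]
with $\|U_0\|_*=\|U_0\|$. Pointwise inequalities between the norms of kernels
imply the corresponding inequalities for $\tn\cdot$. Moreover,
\begin{equation}\label{eq:L2}
\|(\omega_1\cdots\omega_n)^{-1}U_n\|_{L^2}\le\|U_n\|_* .
\end{equation}
For $F\in\Alg(\YY')$ and $U\in\Alg(\YY)$ define
$FU\in\Alg(\YY'\otimes\YY)$, $\DD U\in\Alg(\YY)$ and
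$\partial U\in\Alg(\hh\otimes\YY)$ by
\begin{align*}
(FU)_n(K_1,\dots,K_n)&=\sum_{I\subset\{1,\dots,n\}}
F_{|I|}(K_I)\otimes U_{n-|I|}(K_{I^c}),\\
(\DD U)_n(K_1,\dots,K_n)&=(\omega_1+\dots+\omega_n)\,U_n(K_1,\dots,K_n),\\
(\partial U)_n(K_1,\dots,K_n)&=U_{n+1}(\,\cdot\,,K_1,\dots,K_n),
\end{align*}
where $K_I=(K_i)_{i\in I}$. The product is associative. It makes $\Alg(\C)$ a
commutative algebra and $\Alg(\YY)$ a module over it. We identify $y\in\YY$
with the sequence $(y,0,0,\dots)$.

\begin{lemma}\label{lem:alg}
\begin{itemize}
\item[(a)] $\tn{FU}\le\tn F\,\tn U$.
\item[(b)] If $F\in\Alg(\C)$, then $\DD(FU)=(\DD F)U+F\DD U$ and
$\partial(FU)=(\partial F)U+F\partial U$.
\item[(c)] $\tn{\partial U}\le\tn{\DD U}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In $(FU)_n$ there are $\binom ni$ terms with $|I|=i$, each of norm
$\|F_i\|_*\|U_{n-i}\|_*$.

(b) In each term of the product, every variable belongs to exactly one of the
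two factors.

(c) Let $c(r)=\|U_n\|_{L^2(X_{r_1}\times\dots\times X_{r_n})}$, a symmetric
function of $r=(r_1,\dots,r_n)$. Split the first variable into shells and use
the triangle inequality. Then
\[
\|(\partial U)_{n-1}\|_*\le\sum_r\frac{r_1\,c(r)}{r_1\cdots r_n}
=\frac1n\sum_r\frac{(r_1+\dots+r_n)\,c(r)}{r_1\cdots r_n}
\le\frac1n\|(\DD U)_n\|_* .
\]
Divide by $(n-1)!$ and sum over $n\ge1$.
\end{proof}

\section{The Quadratic Inequality}\label{sec:key}

In this section and the next, $\kappa\in\KK$ satisfies
$[\kappa]\le2[\kappa_0]$, and $(e,\psi)$ is the formal solution of
\eqref{eq:RS}. Let $\Gamma$ be multiplication by
$(\omega_1\cdots\omega_n)^{1/4}$ on the $n$-photon sector, and put
$u=\omega^{1/4}\kappa$, $v=\omega^{-1/4}\kappa$. The operator $\Gamma$ commutes
with $H_0$ and $p_\nu$, while $\Gamma A^+_\nu(\kappa)=A^+_\nu(u)\Gamma$ and
$\Gamma A^-_\nu(\kappa)=A^-_\nu(v)\Gamma$. Hence
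\begin{equation}\label{eq:twist}
(H_0+W(u,v)-e)\Gamma\psi=0 .
\end{equation}
By the definition of $[\kappa]$ and by \eqref{eq:L2},
\begin{equation}\label{eq:uv}
\|\omega^{-1/2}u\|_*=[\kappa],\qquad\|v/\omega\|_\hh\le[\kappa],\qquad
\|u/\omega\|_\hh\le\Lambda^{1/2}[\kappa].
\end{equation}
The first of these is the reason for the weight:
$\|\omega^{-1/2}\kappa_\sigma\|_*$ diverges logarithmically as
$\sigma\downarrow0$.

For a vector $\eta$ with finitely many photons, whose energies lie in a compact
subset of $(0,\infty)$, let $J\eta$ be the sequence
$(J\eta)_n=a(K_1)\cdots a(K_n)\eta$. Define formal power series with
coefficients in $\Alg(\HH)$ or $\Alg(\C)$ by
\[
\Psi=J\Gamma\psi,\qquad T=\langle\Phi,\Psi\rangle,\qquad
S=\log T,\qquad U=\exp(-S)\Psi .
\]
Here $\langle\Phi,\cdot\rangle$ acts on the values of the kernels, as will
$H_0$, $p_\nu$, $A^\pm_\nu$ and $\ba$. Since $T=1+O(g)$, the logarithm and the
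exponential are defined by their series, with finitely many terms in each order
of $g$. In each order the kernels of $U$ are square integrable with values in
$\dom H_0$ and have bounded photon number, so all norms below are finite.
By construction
\[
\Psi=TU,\qquad\langle\Phi,U\rangle=1,\qquad U=\Phi+O(g),
\]
and Lemma~\ref{lem:alg}(b) gives $\DD T=T\,\DD S$ and $\partial T=T\,\partial S$.

\begin{lemma}\label{lem:key}
There is a $t_1\in(0,1]$, depending only on $N,V,\Lambda$, such that in the
notation \eqref{eq:major}
\[
|e|+\tn{\DD S}\le Ct\qquad\text{for }0\le t\le t_1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Equations for $\Psi$.} The canonical commutation relations give
\[
JH_0=(H_0+\DD)J,\quad Jp_\nu=p_\nu J,\quad JA^-_\nu=A^-_\nu J,\quad
JA_\nu^+=(A_\nu^++b_\nu)J,
\]
where $A^+_\nu=A^+_\nu(u)$, $A^-_\nu=A^-_\nu(v)$, and
\[
(b_\nu Y)_n(K_1,\dots,K_n)=\sum_{i=1}^nu(K_i)G_\nu(K_i)\,Y_{n-1}(K_{\{i\}^c}).
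\]
Applying $J$ to \eqref{eq:twist} yields the first of the equations
\begin{equation}\label{eq:Psi}
(H_0+\DD+\widehat W-e)\Psi=0,\qquad\ba\Psi=\partial\Psi ,
\end{equation}
and the second is immediate from the definition of $J$. The operator
$\widehat W$ arises from \eqref{eq:W} on replacing $A_\nu^+$ by
$A_\nu^++b_\nu$:
\[
\widehat W=W(u,v)+\sum_\nu b_\nu
\left(2g\,p_\nu+2g^2A_\nu^++2g^2A_\nu^-+g^2b_\nu\right).
\]
Now $b_\nu$ is the product with the operator valued sequence
$(0,uG_\nu,0,\dots)$, and $|G_\nu|\le\omega^{-1/2}$. So $b_\nu$ commutes with
multiplication by elements of $\Alg(\C)$, and hence so does $\widehat W$. As in
Lemma~\ref{lem:alg}(a), \eqref{eq:uv} gives $\tn{b_\nu Y}\le[\kappa]\,\tn Y$.
Together with Lemma~\ref{lem:rel} and \eqref{eq:uv} this shows that
\begin{equation}\label{eq:What}
\tn{\widehat WU}\le Ct\,x,\qquad\text{where}\quad
x=x(t)=\tn U+\tn{H_0U}\ge1 .
\end{equation}

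\emph{Step 2: Equations for $U$.} Insert $\Psi=TU$ into \eqref{eq:Psi}, use
Lemma~\ref{lem:alg}(b), and divide by $T$. We obtain
\begin{align}
(H_0+\DD)U&=(e-\DD S)U-\widehat WU,\label{eq:U1}\\
\ba U&=\partial U+(\partial S)U.\label{eq:U2}
\end{align}
Apply $\langle\Phi,\cdot\rangle$ to \eqref{eq:U1}. The left side vanishes,
because $H_0\Phi=0$, $\langle\Phi,U\rangle=1$ and $\DD1=0$. Thus
\begin{equation}\label{eq:U3}
e-\DD S=\langle\Phi,\widehat WU\rangle .
\end{equation}

\emph{Step 3: The estimate.} Since $(\DD S)_0=0$, \eqref{eq:U3} and
\eqref{eq:What} give
\begin{equation}\label{eq:F}
|e|+\tn{\DD S}=\tn{e-\DD S}\le Ct\,x .
\end{equation}
For $s\ge0$ and $\eta\in\dom H_0$, both $\|H_0\eta\|$ and $s\|\eta\|$ are at
most $\|(H_0+s)\eta\|$. Therefore \eqref{eq:U1} implies
\[
\tn{H_0U}+\tn{\DD U}\le2\tn{(H_0+\DD)U}\le Ct\,x^2 .
\]
By \eqref{eq:U2} and Lemma~\ref{lem:alg}(a),(c),
\[
\tn{\ba U}\le\tn{\DD U}+\tn{\DD S}\,\tn U\le Ct\,x^2 .
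\]
Finally, \eqref{eq:poincare} and $\langle\Phi,U\rangle=1$ give
$\tn U\le1+\delta^{-1}\tn{H_0U}+\tn{\ba U}$. Altogether
\[
x(t)\le1+C_1t\,x(t)^2,\qquad0\le t\le1,
\]
with $C_1$ depending only on $N,V,\Lambda$. For
$t\le t_1=\min(1,1/(8C_1))$ this excludes the value $x(t)=2$. Since $x$ is a
polynomial with $x(0)=1$, we have $x<2$ on $[0,t_1]$. The lemma follows from
\eqref{eq:F}.
\end{proof}

\section{Removing the Infrared Weight}\label{sec:remove}

\noindent{\it Proof of Theorem \ref{thm:bound}.}
For $B\in\Alg(\C)$ define, on vectors with finitely many photons,
\[
\Op(B)=\sum_n\frac1{n!}\int
\frac{B_n(K_1,\dots,K_n)}{(\omega_1\cdots\omega_n)^{1/4}}\,
a^*(K_1)\cdots a^*(K_n)\,dK_1\cdots dK_n .
\]
Creation operators commute, so $\Op(BB')=\Op(B)\Op(B')$. Also
$H_f\Op(B)\Phi=\Op(\DD B)\Phi$. Since
$T_n=(\omega_1\cdots\omega_n)^{1/4}\langle\Phi,a(K_1)\cdots a(K_n)\psi\rangle$,
we have $P_{\rm at}\psi=\Op(T)\Phi$. The identity $\DD T=(\DD S)T$ thus becomes
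\begin{equation}\label{eq:phi}
H_fP_{\rm at}\psi=\Op(\DD S)P_{\rm at}\psi .
\end{equation}
We have $T_0=1$ by normalization and $T_1=0$ by Lemma~\ref{lem:sym}. Hence
$S_0=S_1=0$, and $\Op(\DD S)$ creates at least two photons.

Let $0<\rho\le1$ and $\chi_\rho=\mathbf 1(H_f\le\rho)$. The vector
$a(K_1)\cdots a(K_n)\chi_\rho\eta$ vanishes unless all $\omega_i\le\rho$. So
Lemma~\ref{lem:ann} and \eqref{eq:L2} give
\begin{align*}
\|\Op(B)^*\chi_\rho\eta\|
&\le\sum_n\frac{\rho^{n/2}}{n!}
\left\|\frac{\mathbf 1(\omega_1,\dots,\omega_n\le\rho)\,B_n}
{(\omega_1\cdots\omega_n)^{3/4}}\right\|_{L^2}\|\eta\|\\
&\le\sum_n\frac{\rho^{3n/4}}{n!}\|B_n\|_*\|\eta\| .
\end{align*}
If $B_0=B_1=0$, it follows that $\|\chi_\rho\Op(B)\|\le\rho^{3/2}\tn B$. The
exponent exceeds one, which allows us to divide \eqref{eq:phi} by $H_f$. Indeed,
for $t\le t_1$, Lemma~\ref{lem:key} yields
\[
\|\mathbf 1(\rho/2<H_f\le\rho)P_{\rm at}\psi\|
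\le\frac2\rho\|\chi_\rho\Op(\DD S)P_{\rm at}\psi\|
\le Ct\,\rho^{1/2}\|\psi\| .
\]
Summing over $\rho=1,\frac12,\frac14,\dots$ we find
$\|\mathbf 1(0<H_f\le1)P_{\rm at}\psi\|\le Ct\|\psi\|$. Moreover
$\mathbf 1(H_f=0)P_{\rm at}\psi=\Phi$, and $H_0\ge\delta$ on the range of
$1-\chi_1P_{\rm at}$. Thus
\[
\|\psi\|\le1+Ct\|\psi\|+\delta^{-1}\|H_0\psi\| .
\]
On the other hand, by \eqref{eq:RS} and Lemmas \ref{lem:key} and \ref{lem:rel},
\[
\|H_0\psi\|\le|e|\,\|\psi\|+\|W(\kappa,\kappa)\psi\|\le Ct\|\psi\|_+ .
\]
Hence $\|\psi\|_+\le1+Ct\|\psi\|_+$, and so $\|\psi\|_+\le1+2Ct$ once
$Ct\le\frac12$. Written out, this and Lemma~\ref{lem:key} say that for small $t$
\[
\sum_{m=1}^Mt^m\left(|e^{(m)}|+\|\psi^{(m)}\|_+\right)\le Ct .
\]
Neither $C$ nor the range of $t$ depends on $M$, $\beta$ or $\kappa$. Choose
$t=g_0$ small enough and let $M\to\infty$. \qed

\section{Real Coupling Constants}\label{sec:gap}

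In this section $g\in[-1,1]$ and $\beta\in\R$. We abbreviate
\[
H(\sigma)=H_{g,\beta,\sigma},\qquad\mu(\sigma)=\inf\spec H(\sigma),\qquad
L(\sigma)=H(\sigma)-\mu(\sigma).
\]
Let $\HH_\sigma\subset\HH$ be the subspace of vectors with no photon in
$\{|k|<\sigma\}$. It reduces $H(s)$ for $s\ge\sigma$. Put
$\gamma=\min(1/2,\delta/(2\Lambda))$ and $\epsilon=\gamma/5$. The following is
a version of the gap estimate of \cite{P03,BFP06}.

\begin{lemma}\label{lem:gap}
If $|g|$ is smaller than a positive constant depending only on $N,V,\Lambda$,
then the following holds.
\begin{itemize}
\item[(a)] The function $\mu$ is continuous on $[0,\infty)$.
\item[(b)] $\pm(H(s)-H(\sigma))\le\epsilon(L(\sigma)+\sigma)$ for
$0\le s\le\sigma\le2\Lambda$.
\item[(c)] For $0<\sigma\le2\Lambda$, $\mu(\sigma)$ is a simple eigenvalue of
$H(\sigma)$ with eigenvector in $\HH_\sigma$, and the restriction of
$L(\sigma)$ to $\HH_\sigma$ has no spectrum in $(0,\gamma\sigma)$.
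\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le s\le\sigma$, and let $H_f^{<\sigma}$ be the energy of the photons
with $|k|<\sigma$. Write
$A_{\sigma,\nu}=A^+_\nu(\kappa_\sigma)+A^-_\nu(\kappa_\sigma)$. Expanding
\eqref{eq:W} gives
\[
\langle\eta,(H(s)-H(\sigma))\eta\rangle=2g\,{\rm Re}\sum_\nu
\big\langle A_\nu^-(\kappa_s-\kappa_\sigma)\eta,\,
(2p_\nu+gA_{s,\nu}+gA_{\sigma,\nu})\eta\big\rangle .
\]
Since $\|(\kappa_s-\kappa_\sigma)/\omega\|_\hh^2\le8\pi(\sigma-s)$, the
Cauchy--Schwarz inequality and Lemma~\ref{lem:rel} bound the modulus of this
expression by
\begin{equation}\label{eq:diff}
C|g|(\sigma-s)^{1/2}\,\|(H_f^{<\sigma})^{1/2}\eta\|\,\|(H_0+1)^{1/2}\eta\| .
\end{equation}
We have $H(\sigma)=H_0$ for $\sigma\ge\Lambda$. Taking $\sigma=\Lambda$ in
\eqref{eq:diff} therefore shows that $H_0+1\le2(H(s)+1)$ for all $s$, if $|g|$
is small. As $\mu(s)\le\langle\Phi,H(s)\Phi\rangle=0$, we get
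\begin{equation}\label{eq:H0L}
H_0+1\le2(L(s)+1),\qquad s\ge0 .
\end{equation}
By \eqref{eq:diff}, \eqref{eq:H0L} and the variational principle,
$|\mu(s)-\mu(\sigma)|\le C|s-\sigma|^{1/2}$. This proves (a).

The space $\HH$ is the tensor product of $\HH_\sigma$ and the Fock space of the
photons with $|k|<\sigma$. In this representation
\begin{equation}\label{eq:tensor}
H(\sigma)=(H(\sigma)\upharpoonright\HH_\sigma)\otimes1+1\otimes H_f^{<\sigma}.
\end{equation}
So $H(\sigma)$ and its restriction to $\HH_\sigma$ have the same infimum and
the same ground states, and $H_f^{<\sigma}\le L(\sigma)$. Now \eqref{eq:diff}
is at most $C|g|\langle\eta,(H_f^{<\sigma}+\sigma(H_0+1))\eta\rangle$, and (b)
follows from \eqref{eq:H0L} for small $|g|$.

Part (c) holds for $\Lambda\le\sigma\le2\Lambda$, where $H(\sigma)=H_0$. It
suffices to pass from $\sigma$ to $\sigma/2$. If (c) holds for $\sigma$, then
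by \eqref{eq:tensor} the first min-max value of $L(\sigma)$ on $\HH_{\sigma/2}$
is $0$, and the second is at least $\min(\gamma\sigma,\sigma/2)=\gamma\sigma$.
By (b), the first min-max value of $H(\sigma/2)-\mu(\sigma)$ on
$\HH_{\sigma/2}$ is at most $\epsilon\sigma$, and the second is at least
$(1-\epsilon)\gamma\sigma-\epsilon\sigma$. They differ by at least
$\gamma\sigma/2$, which is (c) for $\sigma/2$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\noindent{\it Proof of Theorem \ref{thm:main}.}
Let $g_0$ be as in Theorem~\ref{thm:bound}, decreased if necessary so that
Lemma~\ref{lem:gap} applies for real $g\in D_{g_0}$.

\emph{Eigenvalue and eigenvector.} For $g\in D_{g_0}$ and $\kappa\in\KK$ with
$[\kappa]\le2[\kappa_0]$, the series
\[
Z(g,\kappa)=\sum_{m\ge1}g^m\big(e^{(m)},\psi^{(m)}\big)
\]
converges in the Banach space $\C\oplus\dom H_0$ with norm
$|\cdot|+\|\cdot\|_+$. The convergence is uniform in $\kappa$, and
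$\|Z\|\le\frac12$. For $\sigma>0$ define $E_{\beta,\sigma}$ and
$\psi_{\beta,\sigma}$ by
\[
\big(E_{\beta,\sigma}(g),\,\psi_{\beta,\sigma}(g)-\Phi\big)=Z(g,\kappa_\sigma).
\]
They are analytic in $g$. By \eqref{eq:RS} they solve the eigenvalue equation
for $H_{g,\beta,\sigma}$, and $\langle\Phi,\psi_{\beta,\sigma}(g)\rangle=1$.

Let $s,\sigma>0$ with $d=[\kappa_s-\kappa_\sigma]>0$, and note that
$d\le[\kappa_0]$. On the disc $|\tau|\le[\kappa_0]/d$ the function
\[
\tau\mapsto Z\big(g,\kappa_\sigma+\tau(\kappa_s-\kappa_\sigma)\big)
-Z(g,\kappa_\sigma)
\]
is a uniform limit of polynomials, is bounded by $1$, and vanishes at $0$. The
Schwarz lemma at $\tau=1$ and \eqref{eq:holder} give
\begin{equation}\label{eq:lip}
\|Z(g,\kappa_s)-Z(g,\kappa_\sigma)\|\le d/[\kappa_0]\le C|s-\sigma|^{1/4}.
\end{equation}
Hence $E_{\beta,\sigma}(g)$ and $\psi_{\beta,\sigma}(g)$ have limits
$E_{\beta,0}(g)$ and $\psi_{\beta,0}(g)$ as $\sigma\downarrow0$, uniformly in
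$g$ and $\beta$. The limits are analytic and obey the same bound and
normalization. The vectors converge in the norm $\|\cdot\|_+$, and
$\|(H_{g,\beta,\sigma}-H_{g,\beta,0})\eta\|\le C\sigma^{1/2}\|\eta\|_+$ by
Lemma~\ref{lem:rel}. So the eigenvalue equation persists at $\sigma=0$. This
proves (ii), and (iv) for $E_{\beta,\sigma}$ and $\psi_{\beta,\sigma}$.

\emph{The projection.} For $\sigma\ge0$ set
\begin{equation}\label{eq:P}
P_{\beta,\sigma}(g)=
\frac{|\psi_{\beta,\sigma}(g)\rangle\langle\psi_{\beta,\sigma}(\overline g)|}
{\langle\psi_{\beta,\sigma}(\overline g),\psi_{\beta,\sigma}(g)\rangle}.
\end{equation}
The vector $\psi_{\beta,\sigma}(g)-\Phi$ is orthogonal to $\Phi$ and has norm
at most $\frac12$. So the denominator differs from $1$ by at most $\frac14$,
and (iii) and the rest of (iv) follow. Since $H_{\overline g,\beta,\sigma}$ is
contained in the adjoint of $H_{g,\beta,\sigma}$ and the denominator is not
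zero, we have $\overline{E_{\beta,\sigma}(\overline g)}=E_{\beta,\sigma}(g)$.
Hence, omitting indices, $PH\subset HP=EP$.

\emph{The bottom of the spectrum.} Let $g$ be real. For $0<\sigma\le\Lambda$
the eigenvector $\psi_{\beta,\sigma}(g)$ lies in $\HH_\sigma$. By
Lemma~\ref{lem:gap}(a),(c), the function
$(E_{\beta,\sigma}(g)-\mu(\sigma))/\sigma$ is therefore continuous on
$(0,\Lambda]$ with values in $\{0\}\cup[\gamma,\infty)$. It vanishes at
$\sigma=\Lambda$, hence everywhere. By continuity $E_{\beta,0}(g)=\mu(0)$ as
well. For $\sigma\ge\Lambda$ there is no interaction. This proves (i).

\emph{Simplicity for real $g$.} For $\sigma>0$ this follows from
Lemma~\ref{lem:gap}(c). Let $\eta$ be any normalized ground state of
$H_{g,\beta,0}$, and let $0<\sigma\le\Lambda$. The two inequalities of
Lemma~\ref{lem:gap}(b) with $s=0$ give
\[
(1-\epsilon)\langle\eta,L(\sigma)\eta\rangle-\epsilon\sigma
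\le\mu(0)-\mu(\sigma)\le\epsilon\sigma .
\]
If $Q_\sigma$ is the orthogonal projection onto $\HH_\sigma$, then
$L(\sigma)\ge\gamma\sigma(Q_\sigma-P_{\beta,\sigma}(g))$. Thus
$\langle\eta,(Q_\sigma-P_{\beta,\sigma}(g))\eta\rangle\le\frac49$. As
$\sigma\downarrow0$ we have $Q_\sigma\to1$ strongly, so
$\langle\eta,P_{\beta,0}(g)\eta\rangle\ge\frac59$. No ground state is therefore
orthogonal to $\psi_{\beta,0}(g)$, and the eigenvalue is simple. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor:main}.}
The bounds and the continuity follow from Cauchy's formula and
Theorem~\ref{thm:main}(iv). By induction in \eqref{eq:rec}, the photon numbers
occurring in $\psi^{(m)}$ have the parity of $m$, and $e^{(m)}=0$ for odd $m$.
So $E_{\beta,\sigma}$ is even for $\sigma>0$, and by continuity for $\sigma=0$.
For the last statement take $g=\alpha^{3/2}$, $\beta=\alpha$, $\sigma=0$. \qed

\section*{Appendix A: Elementary Estimates}

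We include the proofs of two standard estimates.

\begin{lemma}\label{lem:ann}
For $f\in L^2(X^n)$ and $\eta\in\dom H_f^{n/2}$,
\[
\Big\|\int f\,a(K_1)\cdots a(K_n)\eta\,dK_1\cdots dK_n\Big\|
\le\|(\omega_1\cdots\omega_n)^{-1/2}f\|_{L^2}\,\|H_f^{n/2}\eta\| .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to bound
\[
\int\omega_1\cdots\omega_n\|a(K_1)\cdots a(K_n)\eta\|^2\,dK_1\cdots dK_n
\]
by $\|H_f^{n/2}\eta\|^2$. On each sector of fixed photon number, this integral
is the expectation of $\sum\omega_{i_1}\cdots\omega_{i_n}$, summed over
pairwise distinct indices. That sum is at most $(\sum_i\omega_i)^n$.
\end{proof}

\begin{lemma}\label{lem:rel}
Let $u,v$ be bounded and supported in $\{|k|\le\Lambda\}$, and let each $A^\#$
stand for any of the $A_\nu^\pm$. Then for $\eta\in\dom H_0$ and all
$\beta\in\R$,
\begin{align*}
\|p_\nu\eta\|&\le C\|(H_0+1)^{1/2}\eta\|,\\
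\|A^\#(u)\eta\|&\le C\|u/\omega\|_\hh\,\|(H_f+1)^{1/2}\eta\|,\\
\|A^\#(u)p_\nu\eta\|&\le C\|u/\omega\|_\hh\,\|\eta\|_+,\\
\|A^\#(u)A^\#(v)\eta\|&\le C\|u/\omega\|_\hh\,\|v/\omega\|_\hh\,\|\eta\|_+ .
\end{align*}
\end{lemma}

\begin{proof}
By (H)(ii) we have $-\Delta\le C(H_0+1)$ and
$\|\Delta\eta\|+\|H_f\eta\|\le C\|\eta\|_+$. This gives the first bound.

For fixed electron positions, $A^\#(u)$ is $a^*(f)$ or $a(f)$ with
$|f|\le\omega^{-1/2}|u|$. Thus $\|\omega^{-1/2}f\|_\hh\le\|u/\omega\|_\hh$ and
$\|f\|_\hh\le\Lambda^{1/2}\|u/\omega\|_\hh$. Square the left side of the second
or fourth bound and put the operators in normal order. Each resulting term is a
product of scalar products of such functions $f$ and of one scalar product of
two vectors of the form $a(f_1)\cdots a(f_n)\eta$, where $n\le1$ or $n\le2$,
respectively. Lemma~\ref{lem:ann} gives both bounds.

The argument for the second bound applies to any vector of
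$L^2(\R^{3N})\otimes\FF$ in $\dom H_f^{1/2}$. The third bound follows, because
\[
\|(H_f+1)^{1/2}p_\nu\eta\|^2\le\langle(H_f+1)\eta,-\Delta\eta\rangle
\le C\|\eta\|_+^2 . \qedhere
\]
\end{proof}

\end{document}
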